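\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\deb}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Resistive force theory for elastic filaments]{Resistive force theory for elastic filaments as a limit of three-dimensional fluid--structure interaction}
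\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the equations of an inextensible elastic curve moving under the local anisotropic drag of Gray and Hancock from a fully three-dimensional model: an incompressible, nonlinearly viscoelastic rod of radius $h$ immersed in a Stokes fluid. Deflections and rotations may be large, and the initial energy is only required to be of bending order. We show that, as $h\to0$, weak solutions converge to the unique solution of the reduced problem, up to the first time at which the limit curve intersects itself. The result also covers regularized solutions, which exist for all times.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the motion of a thin elastic filament in a viscous fluid. The standard model combines the bending energy of an inextensible curve with the local drag law of Gray and Hancock \cite{GH}, known as resistive force theory. For a centerline $\gamma(t,s)$ it reads
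\begin{equation}\label{rft}
\partial_t\gamma=\frac1{4\pi}\,(Id+\gamma'\otimes\gamma')\big(f-B\gamma''''-(\lambda\gamma')'\big),\qquad |\gamma'|=1,
\end{equation}
with $\gamma''=\gamma'''=0$ and $\lambda=0$ at the free ends. Here $B$ is the bending stiffness, $f$ is an applied force and $\lambda$ is a Lagrange multiplier. Models of this kind go back to Machin's work on flagella \cite{Ma}; see \cite{DLNS} for a review.

Two reductions are contained in \eqref{rft}, and each has been studied separately. On the side of the solid, rod theories have been derived from nonlinear elasticity by $\Gamma$-convergence \cite{MM1,EK}, at the level of equilibria \cite{MM2,DM}, and for elastoplastic evolutions \cite{NR}. On the side of the fluid, the expansions of \cite{Cox,KR} have been justified for a filament of given shape \cite{MOS1,MOS2} and for rigid filaments \cite{Go,HPS}. For flexible filaments, the analysis in \cite{MO,AO} starts from the local drag law, and the free boundary problem in \cite{O} couples the Stokes equations to an elastic law that is already one-dimensional. To our knowledge, it has remained open whether solutions of the coupled three-dimensional problem converge to solutions of \eqref{rft}. We prove that they do.

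The filament is a cylinder of length $L$ and radius $h$, made of an incompressible Kelvin--Voigt material. The rest of $\R^3$ is filled by a Stokes fluid, and velocity and traction are continuous across the interface. After rescaling, the unknowns are a deformation $y^h(t)$ of $\Omega:=(0,L)\times S$, where $S$ is the unit disc, and a divergence-free velocity $u^h(t)$ on $\R^3$. They satisfy $\partial_ty^h=u^h(y^h)$, an energy inequality, and the balance of forces
\[
|\log h|\,\D_h(y^h;u^h,\xi)+\frac1{h^2}\int_\Omega\Sigma(\nabla_hy^h):\nabla\xi(y^h)\,dx=\frac1\pi\int_\Omega f\cdot\xi(y^h)\,dx
\]
for every smooth divergence-free $\xi$. Here $\D_h$ is the viscous bilinear form and $\Sigma$ is the elastic stress.

Our main result is Theorem \ref{main}. If the initial deformations have bounded rescaled energy and converge to an embedded curve, then $y^h$ converges uniformly to the unique solution of \eqref{rft}, as long as this solution remains embedded. The stiffness is $B=3\pi\mu/4$, where $\mu$ is the shear modulus. We also identify the flow generated by the filament. For unforced filaments with moderate initial curvature the convergence holds for all times (Corollary \ref{global}).

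Global existence of weak solutions to the three-dimensional problem is a separate question, which we do not address; the theory in \cite{BKS} relies on higher-order terms. We therefore allow $\D_h$ to contain a hyperviscosity $\kappa_h\in[0,h^8]$. For $\kappa_h=0$ the theorem applies to any weak solutions, and for $\kappa_h>0$ we prove that solutions always exist (Theorem \ref{exist}). We assume that the elastic energy grows faster than cubically. We obtain no rate of convergence, and we do not describe the motion after self-contact.

The method comes from Davoli's derivation of quasistatic plate models in finite plasticity \cite{D}. There a deformation is varied by composing it with a map of the ambient space, built from a Kirchhoff--Love displacement. The change in energy is controlled by a bound on the stress in terms of the energy, together with a splitting of the body into sets of small and large strain. These tools build on \cite{Ba,MSt,MSc}. They are well suited to our problem, because an ambient vector field is both a variation of the solid and a test velocity for the fluid.

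In contrast to \cite{D}, the test field has to follow a curve that is unknown, far from straight, and bounded only in $W^{2,2}$. Its strain must be of order $h$ in the solid, while its gradient is of order $(h|\log h|)^{-1}$ just outside, and it must be exactly divergence free. Near the filament we superpose rigid motions at the level of vector potentials, and add a term that reproduces Saint-Venant's bending strain. Away from it we use a line of regularized Stokeslets, in the sense of \cite{Co}. The two fields can be joined at negligible cost precisely when the line force is the one given by resistive force theory.

Section \ref{prel} describes the model, and Section \ref{comp} collects the estimates used for compactness. In Section \ref{evol} we define the evolution problems, state the main theorem, and construct the test fields. The theorem is proved in Section \ref{conv}. Section \ref{appr} deals with regularized evolutions.

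\smallskip
\noindent\textbf{Notation.}
We set $I:=(0,L)$, $J:=[-L/2,3L/2]$ and $\Lambda:=|\log h|$. Points of $\Omega$ are written $x=(s,x')$, and $x'=(x_2,x_3)$ is identified with $(0,x_2,x_3)\in\R^3$. Primes on functions denote derivatives in $s$. We write $e(u):=\sym\nabla u$ and $\overline g(s):=\frac1\pi\int_Sg(s,x')\,dx'$. Constants $C_0$ depend only on $L$ and on the material. Constants $C$, $C_k$ and the symbols $O(\cdot)$, $o(\cdot)$ (as $h\to0$) may also depend on a bound $M$ and on fixed test functions, but they are uniform with respect to the deformation. For a smooth function $g$ we write
\[
g=\OO(\delta)\quad\text{if}\quad|\nabla^kg|\le C_k\,\delta\,h^{-k}\ \text{ for every }k\ge0 .
\]

\section{Preliminaries and setting of the problem}\label{prel}

The reference configuration $I\times hS$ is rescaled to $\Omega$, so that the deformation gradient becomes $\nabla_hy:=(\partial_sy\,|\,h^{-1}\partial_2y\,|\,h^{-1}\partial_3y)$. Fix $p>3$. The class $\A_h$ of admissible deformations consists of the maps $y\in W^{1,p}(\Omega;\R^3)$ with $\det\nabla_hy=1$ a.e.\ and $|y(\Omega)|=h^2|\Omega|$. By the area formula, such maps are injective almost everywhere and
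\begin{equation}\label{area}
h^2\int_\Omega g(y)\,dx=\int_{y(\Omega)}g\,dz\qquad\text{for every Borel function }g\ge0 .
\end{equation}

\noindent\textbf{Properties of the elastic energy.}
Let $W$ be a $C^2$ function on $\{\det F>0\}$, and let $\Sigma(F)$ be the trace-free part of $DW(F)F^T$. We assume that there are $c_1,c_2,\mu>0$ such that, for $F\in SL(3)$,
\begin{itemize}
\item[(H1)] $W(Id)=0$ and $W(RF)=W(F)$ for every $R\in SO(3)$;
\item[(H2)] $W(F)\ge c_1\dist^2(F,SO(3))$ and $W(F)\ge c_1|F|^p-c_2$;
\item[(H3)] $|\Sigma(F)|\le c_2(1+W(F))$;
\item[(H4)] $\Sigma(F)=2\mu\sym(F-Id)+o(|F-Id|)$ as $F\to Id$.
\end{itemize}
An example is $W(F)=\frac\mu2(|F|^2-3)+c(|F|^2-3)^2$ with $c>0$ and $p=4$. The rescaled energy is
\[
\E_h(y):=\frac1{h^2}\int_\Omega W(\nabla_hy)\,dx .
\]

\begin{oss}
By (H1), $\Sigma(F)$ is symmetric and $\Sigma(RF)=R\Sigma(F)R^T$. Using (H4) near the identity and (H3) elsewhere, we find
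\begin{equation}\label{stress}
|\Sigma(F)|\le C_0\big(W(F)+|F-Id|\big)\qquad\text{for every }F\in SL(3).
\end{equation}
\end{oss}

\noindent\textbf{Dissipation functional.}
The fluid has viscosity $1$ and the solid has viscosity $\nu>0$. Let $0\le\kappa_h\le h^8$. We denote by $X_h$ the space of divergence-free $u\in L^6(\R^3;\R^3)$ with $\nabla u\in L^2$ and, if $\kappa_h>0$, with $\nabla^4u\in L^2$. The space $\X$ of test fields consists of the divergence-free $\xi\in L^6(\R^3;\R^3)$ with $\nabla^k\xi\in L^2$ for every $k\ge1$. We set
\begin{align*}
\D^0_h(u,\xi)&:=\int_{\R^3}\big(\nabla u:\nabla\xi+\kappa_h\nabla^4u:\nabla^4\xi\big)\,dz,\\
\D_h(y;u,\xi)&:=\D^0_h(u,\xi)+2(\nu-1)h^2\int_\Omega e(u)(y):e(\xi)(y)\,dx .
\end{align*}
For divergence-free fields $\int\nabla u:\nabla\xi=2\int e(u):e(\xi)$. Hence, by \eqref{area}, $\D_h$ is the usual viscous form when $\kappa_h=0$, and
\begin{equation}\label{coerc}
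\D_h(y;u,u)\ge\min\{1,\nu\}\,\D_h^0(u,u)\qquad\text{for }y\in\A_h .
\end{equation}

\subsection{Change of time scale}
Suppose that a force $h^4f$ per unit length is distributed uniformly on each cross-section. The equilibrium equations in the two phases and the continuity of the traction are expressed, for the physical velocity $v$, by
\[
\D_h(y;v,\xi)+h^2\int_\Omega\Sigma(\nabla_hy):\nabla\xi(y)\,dx=h^4\int_If\cdot\overline{\xi(y)}\,ds\qquad\text{for every }\xi\in\X .
\]
We measure time in units of $(h^4\Lambda)^{-1}$ and accordingly write $v=h^4\Lambda u$. The reduced problem will involve the coefficients
\[
B:=\frac{3\pi\mu}4,\qquad \DD(\tau):=4\pi\Big(Id-\frac12\tau\otimes\tau\Big).
\]
If $|\tau|=1$, then $\DD(\tau)\ge2\pi Id$ and $\DD(\tau)^{-1}=\frac1{4\pi}(Id+\tau\otimes\tau)$.

\section{Compactness results}\label{comp}

We use the rigidity estimate of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}. If $U\subset\R^3$ is a bounded Lipschitz domain and $v\in W^{1,2}(U;\R^3)$, there is $R\in SO(3)$ such that
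\[
\|\nabla v-R\|_{L^2(U)}\le C(U)\|\dist(\nabla v,SO(3))\|_{L^2(U)} .
\]
The constant is invariant under dilations and is uniform on families of uniformly bi-Lipschitz equivalent domains.

Given $y\in\A_h$, we extend $\overline y$ to $[-L,2L]$ by point reflection at the two ends, so that $\overline y{}'$ is reflected evenly. The \emph{centerline} of $y$ is
\[
\gamma:=\varrho_h*\overline y\in C^\infty(J;\R^3),
\]
where $\varrho_h$ is an even standard mollifier supported in $(-h,h)$. The next lemma adapts the construction of approximating rotations in \cite{FJM,MM1}.

\begin{lem}\label{geom}
Let $M\ge1$, let $h\le h_0(M)$, and let $y\in\A_h$ satisfy $\E_h(y)\le M$. Then there is a piecewise constant map $R:\overline I\to SO(3)$ such that
\begin{gather}
\|\nabla_hy-R\|_{L^2(\Omega)}\le Ch,\qquad|R(s)-R(r)|\le C(h+|s-r|)^{1/2},\label{g1}\\
\|\gamma''\|^2_{L^2(J)}\le C_0\,\E_h(y),\qquad\gamma''=\OO(h^{-1/2}),\qquad|\gamma'|^2-1=\OO(h^{1/2})\quad\text{on }J,\label{g2}\\
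\gamma'(s)=R(s)e_1+O(h^{1/2}),\qquad y(s,x')=\gamma(s)+hR(s)x'+o(h)\quad\text{on }\overline\Omega.\label{g3}
\end{gather}
\end{lem}

\begin{proof}
Divide $I$ into intervals $I_i$ of equal length in $[h,2h]$. Let $I_i^*$ be the union of $I_i$ and its neighbours, and put $w_i:=\int_{I_i^*\times S}W(\nabla_hy)\,dx$. Then $\sum_iw_i\le3h^2\E_h(y)$. The rigidity estimate on $I_i^*\times hS$ gives rotations $R_i$ with
\begin{equation}\label{local}
\int_{I_i^*\times S}|\nabla_hy-R_i|^2\,dx\le C_0w_i .
\end{equation}
Let $R:=R_i$ on $I_i$. Since $|R_{i+1}-R_i|^2\le C_0(w_i+w_{i+1})/h$, we obtain \eqref{g1} by summation and the Cauchy--Schwarz inequality.

If $s$ belongs to $I_i$ or to one of its reflections, then $\int_{s-h}^{s+h}|\overline y{}'-R_ie_1|^2\le C_0w_i$. Therefore
\[
|\gamma'(s)-R_ie_1|+h^k|\gamma^{(k+1)}(s)|\le C(k)\,(w_i/h)^{1/2}\qquad\text{for }k\ge1,
\]
with $C(k)$ independent of $M$. This gives \eqref{g2} and the first part of \eqref{g3}.

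On $I_i^*\times S$ the mean of $|\nabla_hy-R_i|^2$ is $O(h)$ by \eqref{local}, and the mean of $|\nabla_hy-R_i|^p$ is bounded by (H2). By interpolation, the mean of $|\nabla_hy-R_i|^q$ is $o(1)$ for $3<q<p$. Morrey's inequality on $I_i^*\times hS$ yields
\[
y(s,x')=c_i+R_i(se_1+hx')+o(h)\qquad\text{on }I_i^*\times S
\]
for some $c_i\in\R^3$. Point reflection and mollification preserve affine functions. Thus $\gamma(s)=c_i+sR_ie_1+o(h)$ on $I_i$, and the second part of \eqref{g3} follows.
\end{proof}

We next estimate the velocity of the filament in terms of the dissipation. The centerline need not be injective here. Let $\phi_h$ be a radial standard mollifier on $\R^3$ supported in the ball of radius $h$.

\begin{lem}\label{trace}
Under the assumptions of Lemma \ref{geom}, for every $u\in X_h$ the function $u_h:=\phi_h*u$ satisfies
\begin{align}
\int_J|u_h(\gamma(s))|^2\,ds&\le C_0(1+\E_h(y))\,\Lambda\,\|\nabla u\|_{L^2}^2,\label{t1}\\
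\int_\Omega|u(y(x))-u_h(\gamma(s))|^2\,dx&\le C_0(1+\E_h(y))\,\|\nabla u\|_{L^2}^2 .\label{t2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{g2}, $J$ splits into at most $C_0(1+\E_h(y))$ intervals on each of which $\gamma'$ oscillates by at most $1/4$, so that $|\gamma(s)-\gamma(r)|\ge|s-r|/2$. Consequently
\begin{equation}\label{schur}
\sup_{z\in\R^3}\int_J\frac{dr}{h+|\gamma(r)-z|}\le C_0(1+\E_h(y))\Lambda .
\end{equation}
For $g\in L^2(J;\R^3)$ let $m:=\int_Jg(s)\phi_h(\cdot-\gamma(s))\,ds$. Solving $-\Delta v=m$ by the Newtonian potential, we get
\[
\Big|\int_Jg\cdot u_h(\gamma)\,ds\Big|^2=\Big|\int_{\R^3}\nabla u:\nabla v\,dz\Big|^2\le C_0\|\nabla u\|_{L^2}^2\int_J\!\int_J\frac{|g(s)||g(r)|}{h+|\gamma(s)-\gamma(r)|}\,dr\,ds .
\]
Schur's test and \eqref{schur} prove \eqref{t1}.

Let $s_i$ be the midpoint of $I_i$, let $B_i$ be the ball of radius $6h$ about $\gamma(s_i)$, and let $u_i$ be the mean of $u$ on $B_i$. This ball contains $y(I_i\times S)$ and the support of $\phi_h(\cdot-\gamma(s))$ for $s\in I_i$. By \eqref{area} and Poincar\'e's inequality,
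\[
\int_{I_i\times S}|u(y)-u_i|^2\,dx+\int_{I_i}|u_h(\gamma)-u_i|^2\,ds\le\frac{C_0}{h^2}\int_{B_i}|u-u_i|^2\,dz\le C_0\int_{B_i}|\nabla u|^2\,dz .
\]
By the above splitting of $J$, each point belongs to at most $C_0(1+\E_h(y))$ of the balls $B_i$. Summing over $i$ proves \eqref{t2}.
\end{proof}

\section{The evolution problem}\label{evol}

Fix $T>0$ and $f\in L^2((0,T)\times I;\R^3)$.

\begin{defin}\label{hevol}
An \emph{$h$-evolution} with initial datum $y_0\in\A_h$ is a pair
\[
y\in L^\infty(0,T;W^{1,p}(\Omega;\R^3))\cap W^{1,2}(0,T;L^2(\Omega;\R^3)),\qquad u\in L^2(0,T;X_h),
\]
such that $y(0)=y_0$ and the following hold for a.e.\ $t\in(0,T)$:
\begin{itemize}
\item[(ev1)] \emph{kinematics:} $y(t)\in\A_h$ and $\partial_ty(t)=u(t,y(t))$ a.e.\ in $\Omega$;
\item[(ev2)] \emph{balance of forces:} for every $\xi\in\X$,
\[
\Lambda\,\D_h(y;u,\xi)+\frac1{h^2}\int_\Omega\Sigma(\nabla_hy):\nabla\xi(y)\,dx=\int_If\cdot\overline{\xi(y)}\,ds;
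\]
\item[(ev3)] \emph{energy inequality:}
\[
\E_h(y(t))+\Lambda\int_0^t\D_h(y;u,u)\,dt'\le\E_h(y_0)+\int_0^t\!\int_If\cdot\partial_t\overline y\,ds\,dt' .
\]
\end{itemize}
\end{defin}

\begin{defin}\label{revol}
A \emph{reduced evolution} on $[0,T']$ is a map
\[
\gamma\in L^\infty(0,T';W^{2,2}(I;\R^3))\cap W^{1,2}(0,T';L^2(I;\R^3))
\]
with $|\gamma'|=1$ such that, for a.e.\ $t$,
\begin{equation}\label{weak}
\int_I\big(\DD(\gamma')\partial_t\gamma-f\big)\cdot\psi\,ds+B\int_I\gamma''\cdot\psi''\,ds=0
\end{equation}
for every $\psi\in W^{2,2}(I;\R^3)$ with $\psi'\cdot\gamma'(t)=0$.
\end{defin}

We can now state the main result.

\begin{teo}\label{main}
Assume {\rm(H1)--(H4)} and $0\le\kappa_h\le h^8$. Let $\gamma_0\in W^{2,2}(I;\R^3)$ be injective on $\overline I$, with $|\gamma_0'|=1$. Let $y_0^h\in\A_h$ satisfy
\begin{equation}\label{data}
\sup_h\E_h(y_0^h)<+\infty,\qquad y_0^h\to\gamma_0\quad\text{in }L^2(\Omega;\R^3),
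\end{equation}
and let $(y^h,u^h)$ be $h$-evolutions with initial data $y_0^h$. Then there are $T^*\in(0,T]$ and $\gamma\in C([0,T^*];C^1(\overline I;\R^3))$ with the following properties.
\begin{itemize}
\item[(i)] For every $T'<T^*$, $\gamma$ is the unique reduced evolution on $[0,T']$ with $\gamma(0)=\gamma_0$. The curve $\gamma(t)$ is injective for $t<T^*$, and either $T^*=T$ or $\gamma(T^*)$ is not injective.
\item[(ii)] As $h\to0$,
\[
y^h\to\gamma\quad\text{uniformly on }[0,T^*]\times\overline\Omega,\qquad\partial_t\overline{y^h}\deb\partial_t\gamma\quad\text{weakly in }L^2((0,T^*)\times I;\R^3).
\]
\item[(iii)] For every $T'<T^*$ and every divergence-free $\varphi\in C^\infty_c(\R^3;\R^3)$,
\[
\Lambda\int_{\R^3}\nabla u^h:\nabla\varphi\,dz\deb\int_I\DD(\gamma')\partial_t\gamma\cdot\varphi(\gamma)\,ds\quad\text{weakly in }L^2(0,T').
\]
\end{itemize}
\end{teo}

Property (iii) says that, at leading order, the fluid is driven by the line force $\Lambda^{-1}\DD(\gamma')\partial_t\gamma$. The theorem is proved in the next section. In the rest of this section we study the reduced problem and construct the test fields.

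\subsection{The reduced problem}
Related well-posedness results can be found in \cite{MO,AO}. We give a direct proof of what we need in the energy class.

\begin{prop}\label{uniq}
Every reduced evolution belongs to $L^2(0,T';W^{4,2})\cap C([0,T'];W^{2,2})$, solves \eqref{rft} with its boundary conditions, and satisfies
\begin{equation}\label{balance}
\frac B2\frac d{dt}\int_I|\gamma''|^2\,ds=\int_I\big(f-\DD(\gamma')\partial_t\gamma\big)\cdot\partial_t\gamma\,ds .
\end{equation}
Two reduced evolutions with the same initial datum coincide.
\end{prop}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(I)$, and $C$ depends on the bounds in $L^\infty(0,T';W^{2,2})$. Set
\[
\tau:=\gamma',\qquad n(s):=\int_0^s\big(\DD(\tau)\partial_t\gamma-f\big)\,dr,\qquad V:=\|\partial_t\gamma\|+\|f\|\in L^2(0,T').
\]
Constant test functions in \eqref{weak} give $n(L)=0$. Taking $\psi'=\zeta-(\zeta\cdot\tau)\tau$ with $\zeta\in W^{1,2}(I;\R^3)$, we find
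\[
B\int_I\tau'\cdot\zeta'\,ds=\int_I(n+\lambda\tau)\cdot\zeta\,ds,\qquad\lambda:=B|\tau'|^2-n\cdot\tau .
\]
Thus $B\tau''=-n-\lambda\tau\in L^1$, and $\tau'$ vanishes at both ends. Differentiating $\lambda$ and using $\tau\cdot\tau'=0$ gives
\begin{equation}\label{tension}
\lambda'=-3\,n\cdot\tau'-n'\cdot\tau,\qquad\lambda(0)=\lambda(L)=0 .
\end{equation}
It follows that $\lambda$ and $\gamma'''$ belong to $W^{1,2}_0(I)$, with norms at most $CV$, and that \eqref{rft} holds.

The operator $w\mapsto w''''$ with these boundary conditions is self-adjoint and nonnegative. By the chain rule \cite[Lemme 3.3]{Br}, if $w$ is a reduced evolution or a difference of two, then $w\in C([0,T'];W^{2,2})$ and $\frac d{dt}\|w''\|^2=2\int_Iw''''\cdot\partial_tw\,ds$. Moreover, for a.e.\ $t$,
\begin{equation}\label{constr}
\int_I(g\tau)'\cdot\partial_t\gamma\,ds=0\qquad\text{for every }g\in W^{1,2}_0(I).
\end{equation}
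To see this, multiply $(\tau(t+\epsilon)+\tau(t))\cdot(\tau(t+\epsilon)-\tau(t))=0$ by $g/\epsilon$, integrate by parts, and let $\epsilon\to0$. Testing the equation with $\partial_t\gamma$ now gives \eqref{balance}.

Let $\gamma_1,\gamma_2$ be two reduced evolutions. Put $w:=\gamma_1-\gamma_2$, $\theta:=\lambda_1-\lambda_2$ and $Y^2:=\|w\|^2+\|w''\|^2$. Since $\|n_1'-n_2'\|\le C(\|\partial_tw\|+V_2Y)$, formula \eqref{tension} yields
\[
\|\theta\|_{W^{1,2}}\le C(\|\partial_tw\|+V_2Y).
\]
The difference of the two equations is
\[
\DD(\tau_1)\partial_tw+Bw''''=-\big(\DD(\tau_1)-\DD(\tau_2)\big)\partial_t\gamma_2-(\lambda_2w')'-(\theta\tau_1)' .
\]
We test it with $\partial_tw$. By \eqref{constr}, applied to both evolutions,
\[
\int_I(\theta\tau_1)'\cdot\partial_tw\,ds=-\int_I(\theta w')'\cdot\partial_t\gamma_2\,ds .
\]
Hence
\[
2\pi\|\partial_tw\|^2+\frac B2\frac d{dt}\|w''\|^2\le CV_2Y\|\partial_tw\|+CV_2^2Y^2 .
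\]
Together with $\frac d{dt}\|w\|^2\le2\|w\|\|\partial_tw\|$, this gives $\frac d{dt}Y^2\le C(1+V_2^2)Y^2$. Gronwall's lemma proves uniqueness.
\end{proof}

\subsection{Construction of the test fields}
In this subsection $h\le h_0(M)$, and $y\in\A_h$ is a deformation with centerline $\gamma$ such that
\begin{equation}\label{chord}
\E_h(y)\le M,\qquad|\gamma(s)-\gamma(r)|\ge|s-r|/M\quad\text{for }s,r\in\overline I .
\end{equation}
Let $\ell:=1/\Lambda$ and $I_\ell:=[-\ell,L+\ell]$. The second inequality extends to $s,r\in I_\ell$ with $2M$ in place of $M$. For $|s-r|\le c(M)$ this follows from \eqref{g2}, and for the other pairs it follows from $\ell\to0$.

Let $N_\rho$ be the open $\rho$-neighbourhood of $\gamma(\overline I)$. It has volume at most $C\rho^2$ for $\rho\le1$, and $y(\overline\Omega)\subset N_{2h}$ by \eqref{g3}.

\begin{lem}\label{tube}
Every $z\in N_{6h}$ has a unique nearest point $\gamma(\sigma(z))$ on $\gamma(I_\ell)$, and $\dist(\sigma(z),I)\le Ch$. The functions $\sigma$, $\tau:=\gamma'(\sigma)$ and $d:=z-\gamma(\sigma)$ are smooth. They satisfy $d\cdot\tau=0$ and
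\begin{equation}\label{coord}
\begin{gathered}
d=\OO(h),\qquad\nabla\sigma=\tau+\OO(h^{1/2}),\qquad\nabla\tau=\OO(h^{-1/2}),\\
\nabla d=Id-\tau\otimes\tau+\OO(h^{1/2}).
\end{gathered}
\end{equation}
Moreover, at $z=y(s,x')$,
\begin{equation}\label{onsolid}
\sigma=s+o(h),\qquad\tau=R(s)e_1+o(1),\qquad d=hR(s)x'+o(h).
\end{equation}
\end{lem}

\begin{proof}
Choose $s\in\overline I$ with $|z-\gamma(s)|<6h$. By \eqref{chord}, the parameter of any nearest point lies in $[s-Ch,s+Ch]$. On this interval the function $r\mapsto(\gamma(r)-z)\cdot\gamma'(r)$ has derivative $1+O(h^{1/2})$, by \eqref{g2}. So the nearest point is unique, and the implicit function theorem gives
\[
\nabla\sigma=\frac{\tau}{|\tau|^2-d\cdot\gamma''(\sigma)} .
\]
By induction on the order of differentiation, $\nabla\sigma=\OO(1)$ and $d=\OO(h)$. The rest of \eqref{coord} then follows from \eqref{g2}. If $z=y(s,x')$, the above function has the value $o(h)$ at $r=s$ by \eqref{g3}. Hence $\sigma=s+o(h)$, and \eqref{onsolid} follows.
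\end{proof}

The first construction extends a field from the tube to the whole space and produces the drag law.

\begin{lem}\label{drag}
Let $\eta$ be a smooth divergence-free field on $N_{6h}$ with $|\eta|\le C$ and $\nabla\eta=\OO(1)$. Then there is $\xi\in\X$ such that $\xi=\eta$ on $N_{2h}$ and, for every $u\in X_h$,
\begin{equation}\label{dragest}
\Big|\Lambda\,\D_h^0(u,\xi)-\int_I\DD(\gamma')\eta(\gamma)\cdot\overline{u(y)}\,ds\Big|\le o(1)\,\big(\Lambda\,\D_h^0(u,u)\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We proceed in three steps.

\emph{Step 1: The outer field.}
Let $\psi:=\eta(\gamma)$ on $\overline I$, extended by constants to $I_\ell$, and let $g:=\DD(\gamma')\psi$. By \eqref{g2}, $g$ is bounded in $C^{0,1/2}(I_\ell)$. Consider the fundamental solution of the Stokes system and its regularization,
\[
\G(z):=\frac1{8\pi}\Big(\frac{Id}{|z|}+\frac{z\otimes z}{|z|^3}\Big),\qquad\G_h:=\phi_h*\G .
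\]
We have $|\nabla^k\G_h(z)|\le C_k(h+|z|)^{-1-k}$, and $|\G_h(z)-\G(z)|\le Ch|z|^{-2}$ for $|z|\ge2h$. The field
\[
\xi_0(z):=\frac1\Lambda\int_{I_\ell}\G_h(z-\gamma(r))\,g(r)\,dr
\]
belongs to $\X$ and satisfies $\|\nabla^4\xi_0\|_{L^2}\le Ch^{-7/2}$. Moreover,
\begin{equation}\label{pairing}
\Lambda\int_{\R^3}\nabla u:\nabla\xi_0\,dz=\int_{I_\ell}g\cdot u_h(\gamma)\,ds\qquad\text{for every }u\in X_h .
\end{equation}
We claim that
\begin{equation}\label{match}
\eta-\xi_0=\OO(\delta_h)\quad\text{on }N_{6h},\qquad\text{where }\delta_h:=\frac{\log\Lambda}\Lambda .
\end{equation}

Fix $z\in N_{6h}$ and put $s:=\sigma(z)$. By \eqref{chord}, $h+|z-\gamma(r)|\ge(h+|r-s|)/C$ on $I_\ell$. Hence $|\nabla^k\xi_0(z)|\le C_k\Lambda^{-1}h^{-k}$ for $k\ge1$, which proves the bounds on the derivatives in \eqref{match}.

To evaluate $\Lambda\xi_0(z)$, let $K$ be a large constant. The range $|r-s|\le Kh$ contributes $O(1)$, and the range $|r-s|\ge\ell/2$ contributes $O(\log\Lambda)$. The remaining range is contained in $I_\ell$. There
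\[
z-\gamma(r)=(s-r)\tau+O(h+|r-s|^{3/2}),
\]
and the error is smaller than $|r-s|/4$ if $K$ is large and $h$ is small. Since $\G$ is even and homogeneous of degree $-1$, we obtain
\[
\G_h(z-\gamma(r))g(r)=\frac{\G(\tau)g(s)}{|r-s|}+O\big(h|r-s|^{-2}+|r-s|^{-1/2}\big).
\]
Integrating, and recalling that $\log(\ell/h)=\Lambda-\log\Lambda$ and $|\tau|=1+O(h^{1/2})$, we get
\[
\xi_0(z)=\frac1{4\pi}(Id+\tau\otimes\tau)\DD(\tau)\psi(s)+O(\delta_h)=\psi(s)+O(\delta_h).
\]
As $\eta(z)=\psi(s)+O(h)$, this proves \eqref{match}.

\emph{Step 2: Gluing.}
For $z\in N_{3h}$ and $\theta\in[0,1]$ the point $H_\theta(z):=\gamma(\sigma(z))+\theta d(z)$ lies in $N_{6h}$. Define
\[
A(z):=\int_0^1(\nabla H_\theta(z))^T\Big((\eta-\xi_0)(H_\theta(z))\times d(z)\Big)\,d\theta .
\]
This is the homotopy operator of the Poincar\'e lemma, applied to the closed two-form associated with $\eta-\xi_0$. The map $H_1$ is the identity. The map $H_0$ has rank one, so it pulls back every two-form to zero. Therefore $\curl A=\eta-\xi_0$ on $N_{3h}$. By \eqref{coord} and \eqref{match}, $A=\OO(h\delta_h)$.

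Choose $\chi\in C^\infty_c(N_{3h})$ with $\chi=1$ on $N_{2h}$ and $\chi=\OO(1)$, and set
\[
\zeta:=\curl(\chi A),\qquad\xi:=\xi_0+\zeta .
\]
Then $\xi\in\X$ and $\xi=\eta$ on $N_{2h}$. Since $\zeta=\OO(\delta_h)$ is supported in a set of volume $O(h^2)$,
\begin{equation}\label{cost}
\|\nabla\zeta\|_{L^2}\le C\delta_h,\qquad\|\nabla^4\xi\|_{L^2}\le Ch^{-7/2}.
\end{equation}

\emph{Step 3: Proof of \eqref{dragest}.}
Let $Q:=(\Lambda\D_h^0(u,u))^{1/2}$. By \eqref{cost} and $\kappa_h\le h^8$,
\[
\Big|\Lambda\D_h^0(u,\xi)-\Lambda\int_{\R^3}\nabla u:\nabla\xi_0\,dz\Big|\le C\Lambda^{1/2}(\delta_h+h^{1/2})\,Q .
\]
By \eqref{t1}, the set $I_\ell\setminus I$ contributes at most $C\ell^{1/2}Q$ to the right-hand side of \eqref{pairing}. By \eqref{t2}, replacing $u_h(\gamma)$ with $\overline{u(y)}$ on $I$ produces an error of at most $C\Lambda^{-1/2}Q$. All these coefficients tend to zero.
\end{proof}

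The second construction is the counterpart, for a curved incompressible rod, of the ambient Kirchhoff--Love maps in \cite{D}. Given $b\in C^\infty(J;\R^3)$ and $\omega_0,\psi_0\in\R^3$, define
\begin{equation}\label{variation}
\omega(s):=\omega_0+\int_0^s\gamma'\times b\,dr,\qquad\psi(s):=\psi_0+\int_0^s\omega\times\gamma'\,dr .
\end{equation}

\begin{lem}\label{bend}
There is a field $\eta$ satisfying the assumptions of Lemma \ref{drag} such that $\eta(\gamma)=\psi$ on $\overline I$, $|e(\eta)|\le Ch$, and
\begin{equation}\label{work}
\frac1{h^2}\int_\Omega\Sigma(\nabla_hy):\nabla\eta(y)\,dx=B\int_I\gamma''\cdot b\,ds+o(1).
\end{equation}
\end{lem}

\begin{proof}
We again use three steps.

\emph{Step 1: Construction of the field.}
Consider the infinitesimal rigid motions
\[
v(s,z):=\psi(s)+\omega(s)\times(z-\gamma(s)).
\]
By \eqref{variation}, $\partial_sv=\omega'(s)\times(z-\gamma(s))$. Choose $P_0$ with $\curl P_0=v(0,\cdot)$ and set
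\[
P(s,z):=P_0(z)-\frac12\int_0^s|z-\gamma(r)|^2\,\omega'(r)\,dr .
\]
Then $\curl_zP(s,z)=v(s,z)$. On $N_{6h}$ we define the divergence-free field
\[
\eta:=\curl\Big(P(\sigma(z),z)-\frac14|d|^2\,(\omega'(\sigma)\cdot d)\,\tau\Big).
\]
From now on $b$, $\omega$ and $\omega'$ are evaluated at $\sigma$, so that $\omega'=\tau\times b$. We write $b^\perp:=b-(b\cdot\tau)\tau$. The chain rule gives
\[
\eta=v(\sigma,z)-\frac12|d|^2\,\nabla\sigma\times\omega'-\frac14\curl\big(|d|^2(\omega'\cdot d)\tau\big).
\]
In particular, $\eta(\gamma(s))=\psi(s)$. By \eqref{g2} and \eqref{coord},
\begin{align*}
\nabla\sigma\times\omega'&=-b^\perp+\OO(h^{1/2}),\\
\curl\big(|d|^2(\omega'\cdot d)\tau\big)&=\big(2(\omega'\cdot d)d+|d|^2\omega'\big)\times\tau+\OO(h^{5/2})\\
&=3|d|^2b^\perp-2(b\cdot d)d+\OO(h^{5/2}).
\end{align*}
The last identity is linear in $b$ and is checked directly for $\tau=e_1$, $b=e_2$, $d\perp e_1$. Thus
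\[
\eta=v(\sigma,z)+\frac12(b\cdot d)d-\frac14|d|^2b^\perp+\OO(h^{5/2}).
\]
The gradient of $z\mapsto v(\sigma(z),z)$ is the sum of the skew-symmetric matrix associated with $\omega$ and of
\[
(\omega'\times d)\otimes\nabla\sigma=-(b\cdot d)\,\tau\otimes\nabla\sigma .
\]
The symmetric gradient of the two quadratic terms is $\frac12(b\cdot d)(Id-\tau\otimes\tau)+O(h^{3/2})$. We conclude that $|\eta|\le C$, $\nabla\eta=\OO(1)$ and
\begin{equation}\label{sv}
e(\eta)=-\frac12(b\cdot d)\,(3\tau\otimes\tau-Id)+O(h^{3/2}).
\end{equation}

\emph{Step 2: Linearization of the stress.}
Let $G:=(R^T\nabla_hy-Id)/h$, which is bounded in $L^2(\Omega)$ by \eqref{g1}. As in \cite{MSc,D}, we treat the set $O_h:=\{|G|\le h^{-1/2}\}$ and its complement separately. On $O_h$, (H4) gives
\[
|h^{-1}\Sigma(Id+hG)-2\mu\sym G|\le o(1)|G| .
\]
The complement has measure $O(h)$. By \eqref{stress} and (H1),
\[
\int_{\Omega\setminus O_h}\big(h^{-1}|\Sigma(Id+hG)|+|G|\big)\,dx\le Ch\,\E_h(y)+C\int_{\Omega\setminus O_h}|G|\,dx\le Ch^{1/2}.
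\]
Therefore
\begin{equation}\label{linear}
\|h^{-1}\Sigma(Id+hG)-2\mu\sym G\|_{L^1(\Omega)}=o(1).
\end{equation}
The matrix $\Sigma(\nabla_hy)=R\,\Sigma(Id+hG)R^T$ is symmetric and trace free. By \eqref{onsolid}, \eqref{sv} and \eqref{linear},
\begin{equation}\label{moment}
\frac1{h^2}\int_\Omega\Sigma(\nabla_hy):\nabla\eta(y)\,dx=-3\mu\int_\Omega\big(b(s)\cdot Rx'\big)\,G_{11}\,dx+o(1).
\end{equation}

\emph{Step 3: Identification of the bending moment.}
Set $q:=(y-\overline y)/h$. By \eqref{g1} and \eqref{g3}, $\partial_sq$ is bounded in $L^2(\Omega)$ and $q=Rx'+o(1)$ uniformly. The difference $G_{11}-Re_1\cdot\partial_sq$ depends only on $s$, and $\int_Sx'\,dx'=0$. So we may replace $G_{11}$ with $Re_1\cdot\partial_sq$ in \eqref{moment}.

To prove that the error in \eqref{work} is uniformly small, it is enough to show that every sequence of deformations satisfying \eqref{chord}, with $h\to0$, has a subsequence along which it tends to zero. By Lemma \ref{geom}, along a subsequence $R\to R_0$ uniformly, with $R_0\in W^{1,2}(I;SO(3))$, and
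\[
\partial_sq\deb R_0'x'\quad\text{in }L^2(\Omega),\qquad\gamma''\deb\tau_0'\quad\text{in }L^2(I),\qquad\text{where }\tau_0:=R_0e_1 .
\]
Since $\tau_0\cdot R_0x'=0$, we have $\tau_0\cdot R_0'x'=-\tau_0'\cdot R_0x'$. The right-hand side of \eqref{moment} thus converges to
\[
3\mu\int_\Omega(b\cdot R_0x')(\tau_0'\cdot R_0x')\,dx=\frac{3\pi\mu}4\int_Ib\cdot\tau_0'\,ds .
\]
Here we used $\int_Sx_ix_j\,dx'=\frac\pi4\delta_{ij}$ for $i,j\in\{2,3\}$, and $\tau_0'\cdot\tau_0=0$. This is also the limit of $B\int_I\gamma''\cdot b\,ds$, and the proof is complete.
\end{proof}

\section{Convergence of the evolutions}\label{conv}

\begin{proof}[Proof of Theorem \ref{main}]
We denote by $\gamma_h(t)$ the centerline of $y^h(t)$, and set
\[
Q_h(t):=\big(\Lambda\,\D_h(y^h(t);u^h(t),u^h(t))\big)^{1/2}.
\]

\emph{Step 0: A priori estimates.}
The function
\[
\Phi_h(t):=1+\E_h(y_0^h)+\int_0^t\Big(\int_If\cdot\partial_t\overline{y^h}\,ds-Q_h^2\Big)dt'
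\]
is absolutely continuous. By (ev3), $1+\E_h(y^h(t))\le\Phi_h(t)$ for a.e.\ $t$. Let $M\ge1$ and $h\le h_0(M)$. At a.e.\ time at which $\Phi_h\le M$, Lemma \ref{trace}, (ev1) and \eqref{coerc} give
\begin{equation}\label{speed}
\|\partial_t\overline{y^h}\|_{L^2(I)}^2\le C_0\,\Phi_h\,Q_h^2 .
\end{equation}
At these times, by Young's inequality,
\[
\frac d{dt}\Phi_h\le C_1\|f\|^2_{L^2(I)}\Phi_h-\frac12Q_h^2,
\]
with $C_1$ independent of $M$. Choose
\[
M:=2\exp\big(C_1\|f\|_{L^2((0,T)\times I)}^2\big)\,\sup_h\Phi_h(0).
\]
By Gronwall's lemma and continuity, $\Phi_h$ never reaches $M$. Since $\Phi_h\ge1$, it follows that
\begin{equation}\label{apriori}
\operatorname*{ess\,sup}_{t\in(0,T)}\E_h(y^h(t))\le M,\qquad\int_0^T\Big(Q_h^2+\|\partial_t\overline{y^h}\|_{L^2(I)}^2\Big)dt\le C .
\end{equation}

\emph{Step 1: Compactness.}
By Lemma \ref{geom},
\[
\|\gamma_h''(t)\|_{L^2(I)}\le C,\qquad\big||\gamma_h'(t)|-1\big|\le Ch^{1/2},\qquad|y^h(t)-\gamma_h(t)|\le2h
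\]
for a.e.\ $t$. These bounds hold for every $t$, because $t\mapsto y^h(t)$ is continuous with values in $C(\overline\Omega;\R^3)$. By \eqref{apriori},
\[
\|\gamma_h(t)-\gamma_h(t')\|_{L^2(I)}\le C\big(|t-t'|^{1/2}+h\big).
\]
The embedding $W^{2,2}(I)\subset C^1(\overline I)$ is compact. By \eqref{data} and the Arzel\`a--Ascoli argument, every sequence $h\to0$ has a subsequence along which
\begin{equation}\label{limits}
\begin{gathered}
\gamma_h\to\gamma\ \text{ in }C([0,T];C^1(\overline I)),\qquad y^h\to\gamma\ \text{ uniformly},\\
\gamma_h''\deb\gamma''\quad\text{and}\quad\partial_t\overline{y^h}\deb\partial_t\gamma\quad\text{weakly in }L^2((0,T)\times I).
\end{gathered}
\end{equation}
The limit has the regularity required in Definition \ref{revol}, and satisfies $|\gamma'|=1$ and $\gamma(0)=\gamma_0$.

Let $T^*$ be the first time at which $\gamma(t)$ is not injective, or $T^*:=T$ if there is no such time. Embeddings form an open set in $C^1(\overline I;\R^3)$, so $T^*>0$. Fix $T'<T^*$. By \eqref{limits} and compactness, after increasing $M$ we may assume that $y^h(t)$ satisfies \eqref{chord} for all small $h$ and a.e.\ $t\in(0,T')$.

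\emph{Step 2: The reduced equation.}
Fix $b$, $\omega_0$ and $\psi_0$. Let $\psi_h(t)$ and $\psi(t)$ be given by \eqref{variation} for the curves $\gamma_h(t)$ and $\gamma(t)$, respectively. Then $\psi_h\to\psi$ uniformly on $[0,T]\times\overline I$.

For a.e.\ $t\in(0,T')$, let $\eta$ be the field of Lemma \ref{bend} for the deformation $y^h(t)$, and let $\xi$ be its extension from Lemma \ref{drag}. We use $\xi$ in (ev2) at time $t$. No regularity of $\xi$ in time is needed. Since $|e(\eta)|\le Ch$, \eqref{area} gives
\[
\Lambda\,\big|\D_h(y^h;u^h,\xi)-\D_h^0(u^h,\xi)\big|\le C\Lambda^{1/2}h^2Q_h .
\]
Moreover $\xi(y^h)=\psi_h+O(h)$. By \eqref{dragest}, \eqref{work} and (ev1),
\[
\Big|\int_I\big(\DD(\gamma_h')\partial_t\overline{y^h}-f\big)\cdot\psi_h\,ds+B\int_I\gamma_h''\cdot b\,ds\Big|\le o(1)\big(1+Q_h+\|f\|_{L^2(I)}\big).
\]
The right-hand side tends to zero in $L^2(0,T')$ by \eqref{apriori}. Passing to the weak limit by means of \eqref{limits}, we obtain
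\begin{equation}\label{limiteq}
\int_I\big(\DD(\gamma')\partial_t\gamma-f\big)\cdot\psi\,ds+B\int_I\gamma''\cdot b\,ds=0\qquad\text{for a.e. }t\in(0,T').
\end{equation}
By separability and continuity, there is a single null set of times outside which \eqref{limiteq} holds for all $b\in L^2(I;\R^3)$ and all $\omega_0,\psi_0\in\R^3$.

Fix a time outside this set and write $\tau:=\gamma'(t)$. Let $\psi\in W^{2,2}(I;\R^3)$ be any function with $\psi'\cdot\tau=0$. Define
\[
\alpha(s):=-\int_0^s(\tau'\times\psi')\cdot\tau\,dr,\qquad\omega:=\tau\times\psi'+\alpha\tau,\qquad b:=\omega'\times\tau .
\]
Then $\psi'=\omega\times\tau$ and $\omega'\cdot\tau=0$, whence $\omega'=\tau\times b$. So $\psi$ is of the form \eqref{variation}. Furthermore $\psi''=b+\omega\times\tau'$, which gives $\gamma''\cdot\psi''=\gamma''\cdot b$. Thus \eqref{limiteq} implies \eqref{weak}, and $\gamma$ is a reduced evolution on $[0,T']$.

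\emph{Step 3: Convergence of the whole family.}
By Proposition \ref{uniq} and continuity, two limits obtained in Step 1 coincide up to and including the smaller of their times $T^*$. Hence these times are equal, and the restriction of $\gamma$ to $[0,T^*]$ does not depend on the subsequence. This proves (i) and (ii).

\emph{Step 4: The flow in the fluid.}
Let $\varphi$ be as in (iii). For a.e.\ $t\in(0,T')$ we apply Lemma \ref{drag} with $\eta=\varphi$. The field $\varphi-\xi$ vanishes in a neighbourhood of $y^h(t,\overline\Omega)$, so (ev2) gives $\D_h^0(u^h,\varphi)=\D_h^0(u^h,\xi)$. The term containing $\kappa_h$ in $\Lambda\D_h^0(u^h,\varphi)$ is at most $C(\Lambda\kappa_h)^{1/2}Q_h$. Therefore, by \eqref{dragest},
\[
\Big|\Lambda\int_{\R^3}\nabla u^h:\nabla\varphi\,dz-\int_I\DD(\gamma_h')\varphi(\gamma_h)\cdot\partial_t\overline{y^h}\,ds\Big|\le o(1)\,Q_h .
\]
Property (iii) follows from \eqref{apriori} and \eqref{limits}.
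\end{proof}

Self-contact can be excluded by a condition on the initial curve.

\begin{cor}\label{global}
Under the assumptions of Theorem \ref{main}, suppose that $f=0$ and $L\int_I|\gamma_0''|^2\,ds<\pi^2$. Then $T^*=T$.
\end{cor}

\begin{proof}
By \eqref{balance} and lower semicontinuity, $\|\gamma''(T^*)\|_{L^2}\le\|\gamma_0''\|_{L^2}$. The curve $s\mapsto\gamma'(T^*,s)$ on the unit sphere therefore has length less than $\pi$. It lies in the open hemisphere centred at its midpoint $a$. Hence $a\cdot\gamma(T^*,\cdot)$ is strictly increasing, and $\gamma(T^*)$ is injective.
\end{proof}

\section{Existence and convergence of regularized evolutions}\label{appr}

Theorem \ref{main} assumes that $h$-evolutions are given. We now show that they exist whenever $\kappa_h>0$, however small, and that every embedded curve is the limit of admissible initial data.

\begin{teo}\label{exist}
Assume {\rm(H1)--(H4)} and $0<\kappa_h\le h^8$. Let $\gamma_0\in W^{2,2}(I;\R^3)$ be injective on $\overline I$, with $|\gamma_0'|=1$. Then:
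\begin{itemize}
\item[(a)] for small $h$ there are injective maps $y_0^h\in\A_h\cap C^1(\overline\Omega;\R^3)$ satisfying \eqref{data};
\item[(b)] for every injective $y_0\in\A_h\cap C^1(\overline\Omega;\R^3)$ there is an $h$-evolution on $[0,T]$ with initial datum $y_0$.
\end{itemize}
In particular, the evolutions in {\rm(b)} issuing from the data in {\rm(a)} converge as described in Theorem \ref{main}.
\end{teo}

\begin{proof}
(a) Suppose first that $\gamma_0$ is smooth. Let $(\gamma_0',d_2,d_3)$ be a positively oriented orthonormal frame with $d_j'=-k_j\gamma_0'$, so that $k_2^2+k_3^2=|\gamma_0''|^2$. Let $\beta(s,x')=hx_2+O(h^2)$ be the small solution of
\[
(1-hk_3x_3)\beta-\tfrac12k_2\beta^2=hx_2 .
\]
Set $y_0^h:=\gamma_0+\beta d_2+hx_3d_3$. Then
\[
\det\nabla_hy_0^h=(1-k_2\beta-hk_3x_3)\,h^{-1}\partial_2\beta=1,
\]
and $y_0^h$ is injective for small $h$. Moreover $\dist(\nabla_hy_0^h,SO(3))\le C_0h|\gamma_0''|+o(h)$. On $SL(3)$ the function $W$ is bounded by $C_0\dist^2(\cdot,SO(3))$ near $SO(3)$, so
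\[
\E_h(y_0^h)\le C_0\|\gamma_0''\|_{L^2}^2+o(1).
\]
A general $\gamma_0$ is approximated in $W^{2,2}$ by smooth embedded curves of unit speed, obtained by mollifying and normalizing $\gamma_0'$. A diagonal argument concludes the proof.

(b) Here $h$ is fixed. With the scalar product $\D_h^0$, the space $X_h$ is a Hilbert space. It embeds into the space of $C^2$ fields that are bounded together with their first and second derivatives.

Consider maps $y\in C^1(\overline\Omega;\R^3)$ with $\det\nabla_hy>0$. The bilinear form and the two linear functionals of $\xi$ in (ev2) depend on $y$ in a locally Lipschitz way, in the operator norms. By \eqref{coerc}, the form is coercive for $y$ in a neighbourhood of $\A_h\cap C^1$. In this neighbourhood the Lax--Milgram lemma solves (ev2) in the form
\[
u=U_0(y)+U_1(y)f(t),
\]
where $U_0(y)\in X_h$ and the linear map $U_1(y):L^2(I;\R^3)\to X_h$ are locally Lipschitz in $y$. The map $(u,y)\mapsto u\circ y$ is locally Lipschitz from $X_h\times C^1$ to $C^1$. Hence $\partial_ty=u\circ y$ is an ordinary differential equation in $C^1(\overline\Omega;\R^3)$, which has a local solution by the contraction principle.

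This solution is the composition of $y_0$ with the flow of the divergence-free field $u$. So $y(t)$ is injective and belongs to $\A_h$. Since $\operatorname{div}u=0$,
\[
\partial_tW(\nabla_hy)=\Sigma(\nabla_hy):\nabla u(y),
\]
and the choice $\xi=u$ gives (ev3) with equality. The power of the load is at most $C(h)\|f\|_{L^2(I)}\|u\|_{X_h}$. Thus $u$ is bounded in $L^2(0,t;X_h)$, uniformly on the interval of existence. By Gronwall's lemma, $\|\partial_ty\|_{C^1}$ is integrable on that interval. Consequently $y(t)$ converges in $C^1$ at its right endpoint, to an injective element of $\A_h$, and the solution extends to $[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} D. Albritton, L. Ohm, Rods in flows: the PDE theory of immersed elastic filaments, preprint (2025).

\bibitem{Ba} J.M. Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

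\bibitem{BKS} B. Bene\v sov\'a, M. Kampschulte, S. Schwarzacher, A variational approach to hyperbolic evolutions and fluid-structure interactions, \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{Co} R. Cortez, The method of regularized Stokeslets, \emph{SIAM J. Sci. Comput.} 23 (2001), 1204--1225.

\bibitem{Cox} R.G. Cox, The motion of long slender bodies in a viscous fluid. Part 1, \emph{J. Fluid Mech.} 44 (1970), 791--810.

\bibitem{D} E. Davoli, Quasistatic evolution models for thin plates arising as low energy $\Gamma$-limits of finite plasticity, arXiv:1305.0477.

\bibitem{DM} E. Davoli, M.G. Mora, Convergence of equilibria of thin elastic rods under physical growth conditions for the energy density, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 501--524.

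\bibitem{DLNS} O. du Roure, A. Lindner, E.N. Nazockdast, M.J. Shelley, Dynamics of flexible fibers in viscous flows and fluids, \emph{Annu. Rev. Fluid Mech.} 51 (2019), 539--572.

\bibitem{EK} D. Engl, C. Kreisbeck, Theories for incompressible rods: a rigorous derivation via $\Gamma$-convergence, \emph{Asymptot. Anal.} 124 (2021), 1--28.

\bibitem{FJM} G. Friesecke, R.D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{Go} O. Gonzalez, Theorems on the Stokesian hydrodynamics of a rigid filament in the limit of vanishing radius, \emph{SIAM J. Appl. Math.} 81 (2021), 551--573.

\bibitem{GH} J. Gray, G.J. Hancock, The propulsion of sea-urchin spermatozoa, \emph{J. Exp. Biol.} 32 (1955), 802--814.

\bibitem{HPS} R.M. H\"ofer, C. Prange, F. Sueur, Motion of several slender rigid filaments in a Stokes flow, \emph{J. \'Ec. polytech. Math.} 9 (2022), 327--380.

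\bibitem{KR} J.B. Keller, S.I. Rubinow, Slender-body theory for slow viscous flow, \emph{J. Fluid Mech.} 75 (1976), 705--714.

\bibitem{Ma} K.E. Machin, Wave propagation along flagella, \emph{J. Exp. Biol.} 35 (1958), 796--806.

\bibitem{MSt} A. Mielke, U. Stefanelli, Linearized plasticity is the evolutionary $\Gamma$-limit of finite plasticity, \emph{J. Eur. Math. Soc.} 15 (2013), 923--948.

\bibitem{MM1} M.G. Mora, S. M\"uller, Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 18 (2003), 287--305.

\bibitem{MM2} M.G. Mora, S. M\"uller, Convergence of equilibria of three-dimensional thin elastic beams, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 873--896.

\bibitem{MSc} M.G. Mora, L. Scardia, Convergence of equilibria of thin elastic plates under physical growth conditions for the energy density, \emph{J. Differential Equations} 252 (2012), 35--55.

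\bibitem{MO} Y. Mori, L. Ohm, Well-posedness and applications of classical elastohydrodynamics for a swimming filament, \emph{Nonlinearity} 36 (2023), 1799--1839.

\bibitem{MOS1} Y. Mori, L. Ohm, D. Spirn, Theoretical justification and error analysis for slender body theory, \emph{Comm. Pure Appl. Math.} 73 (2020), 1245--1314.

\bibitem{MOS2} Y. Mori, L. Ohm, D. Spirn, Theoretical justification and error analysis for slender body theory with free ends, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1905--1978.

\bibitem{NR} S. Neukamm, K. Richter, Dimension reduction for elastoplastic rods in the bending regime, arXiv:2409.08646.

\bibitem{O} L. Ohm, The slender body free boundary problem, preprint (2025).

\end{thebibliography}

\end{document}
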